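# Trees in partial higher-dimensional automata: a short proof by spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubut proved that four classes of partial higher-dimensional automata coincide: colimits of paths, automata with no shortcuts and unique paths up to confluent homotopy, unfoldings, and cofibrant objects. We give a short, self-contained proof. One spanning-tree lemma yields both the colimit presentation and cofibrancy. Both converses follow because a section of the unfolding map is automatically its inverse. The proof needs no construction of colimits, no filtration by depth and no analysis of retracts.

## 1. Introduction

We work with partial higher-dimensional automata (pHDA) as defined by Dubut [1], over an arbitrary alphabet and with no finiteness assumptions. Sections 2 and 3 recall all definitions, including the unfolding $u_X\colon UX\to X$.

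**Theorem** (Dubut). *For a pHDA $X$ the following are equivalent.*

1. *$X$ is a tree, that is, a colimit of a small diagram of path shapes.*
2. *$X$ has the unique path property: it has no shortcuts, and every cell is the end of exactly one confluent homotopy class of paths.*
3. *$X$ is cofibrant.*
4. *$X$ is isomorphic to the unfolding of some pHDA.*
5. *$u_X$ is an isomorphism.*

This comprises Theorems 2 and 3 and Propositions 5 and 7 of [1].

### Previous work

Open maps are due to Joyal, Nielsen and Winskel [6]. Unfoldings of higher-dimensional automata were studied by van Glabbeek [5] and by Fahrenberg and Legay [3]. The latter also introduced a first notion of pHDA [4], which [1] revises.

Dubut, Goubault and Goubault-Larrecq [2] treat trees as colimits of paths under an accessibility hypothesis. That hypothesis fails for pHDA [1, §4.2]. Later work on pHDA and relational presheaves studies other questions, such as languages [7] and realizations [8]. The only earlier proof of the theorem that I know is the one in [1].

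### What is new

The statement is Dubut's, and the contribution here is the proof. The table shows what is replaced.

| Implication | Proof in [1] | Proof here |
|---|---|---|
| tree ⇒ unique paths | Construct an arbitrary colimit by two successive quotients, verify its universal property, and analyse its paths by further inductions (Props. 3, 4). | Lift the colimit cocone to $UX$. This gives a section of $u_X$, which is an inverse. |
| cofibrant ⇒ tree | Obtain a section of $u_X$ and show that retracts of trees are trees (Lemma 3). | The section is an inverse, as above. |
| unique paths ⇒ tree | Present $UX$ by a recursively built diagram, then construct an inverse of $u_X$ and check that it is a morphism (Props. 5, 7). | Choose a spanning tree of $X$ (Lemma 4). |
| tree ⇒ cofibrant | Build a lift along a filtration by depth, checking independence of choices and compatibility with faces at each stage (Prop. 8). | Lift paths step by step and use Lemma 4 again. |

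No result of [1] is used. In particular, we verify that path shapes and unfoldings are well defined.

Some of the ideas have precedents. A spanning tree together with its one-edge extensions is Schreier's classical device [11]. Dubut's diagram for $UX$ also involves choosing predecessors, and the step from cofibrancy to a section of $u_X$ is his. In other settings, trees are related to projectivity in [9], and tree-indexed diagrams of paths are used in [10].

## 2. Definitions

The definitions are those of [1], in lighter notation.

### Automata

A *face operator* on dimension $n$ is a word $\varphi\in\{0,1,*\}^n$. If $\varphi$ has $m$ stars and $\psi$ has length $m$, the product $\varphi\psi$ is obtained by writing the letters of $\psi$, in order, in place of the stars of $\varphi$. This product is associative, and its identities are the words $*^n$. Clearly $\varphi$ and $\varphi\psi$ together determine $\psi$.

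The *elementary* operator $d_j^a$ has $a\in\{0,1\}$ in position $j$ and stars elsewhere. In [1], the word with letters $a_1,\dots,a_k$ in positions $i_1<\dots<i_k$ and stars elsewhere indexes the face map $\partial^{a_1,\dots,a_k}_{i_1<\dots<i_k}$, and the product is written $\star$.

Fix an alphabet $L$. A *pHDA* is a set of *cells* with the following data.

- Each cell $x$ has a label $\lambda x\in L^n$, where $n$ is its *dimension*.
- There is an *initial cell*, of dimension $0$.
- There are partially defined *faces* $x\cdot\varphi$, for $\varphi$ of length $\dim x$. The label of $x\cdot\varphi$ is the subword of $\lambda x$ at the stars of $\varphi$.

We require that $x\cdot *^n=x$, and that whenever $(x\cdot\varphi)\cdot\psi$ is defined, $x\cdot(\varphi\psi)$ is defined and equal to it.

A *morphism* is a function $f$ that preserves labels and the initial cell, such that $x\cdot\varphi=y$ implies $(fx)\cdot\varphi=fy$. The words over $L$, with all faces defined, form a pHDA $W$, and $\lambda$ is the unique morphism from any pHDA to $W$.

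### Steps, paths and shortcuts

The *steps* of a pHDA are

- the *up-steps* $x\xrightarrow{j,0}y$, where $y\cdot d_j^0=x$;
- the *down-steps* $x\xrightarrow{j,1}y$, where $x\cdot d_j^1=y$.

The pair above the arrow is the *type* of the step. A *path* is a finite sequence of consecutive steps starting at the initial cell. Morphisms send paths to paths.

A *face chain* is a walk, starting at any cell, that crosses up-steps backwards and down-steps forwards. Its *operator* is the product of the corresponding $d_j^a$, in the order crossed. A *descent* is a possibly empty face chain $\beta$ consisting only of down-steps. We write $\langle\beta\rangle$ for its operator.

By the axioms, a face chain from $x$ with operator $\varphi$ ends at $x\cdot\varphi$. In particular:

> **(D)** Two descents with the same start and the same operator have the same end.

A pHDA has *no shortcuts* if every defined face $x\cdot\varphi$ is reached from $x$ by a face chain with operator $\varphi$. Applying a function to such a chain gives:

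> **(M)** If $X$ has no shortcuts, every function from $X$ to a pHDA that preserves labels, the initial cell and typed steps is a morphism.

### Confluent homotopy

A *move* replaces a path $\alpha\beta\gamma$ by a path $\alpha\beta'\gamma$, where $\beta,\beta'$ are descents with $\langle\beta\rangle=\langle\beta'\rangle$. *Confluent homotopy* $\sim$ is the equivalence relation generated by moves, and $[\pi]$ denotes the class of $\pi$. (In [1] the descents have length at least two; shorter moves change nothing.) Homotopic paths have the same length and the same end.

No down-step leaves the initial cell. So every nonempty path has a unique *standard form* $\alpha e\beta$, where $e$ is its last up-step and $\beta$ is a descent.

**Lemma 1.** *If $\alpha e\beta\sim\alpha'e'\beta'$ are in standard form, then $\alpha\sim\alpha'$, $e=e'$ and $\langle\beta\rangle=\langle\beta'\rangle$.*

*Proof.* A descent cannot contain $e$, so a move takes place within $\alpha$ or within $\beta$. Either kind of move preserves $[\alpha]$, $e$ and $\langle\beta\rangle$. ∎

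### Automata generated by steps

Path shapes and unfoldings are both defined by listing their steps and closing under composition of faces. The next lemma justifies both definitions.

A *step graph* is a set of cells labelled by words, with an initial cell labelled by the empty word, and a set of typed steps that $\lambda$ sends to steps of $W$. Face chains and descents make sense in any step graph.

**Lemma 2.** *Let $G$ be a step graph that satisfies* (D) *and in which each up-step is the only step entering its target. Put $x\cdot\varphi=y$ if some face chain from $x$ to $y$ has operator $\varphi$. This defines a pHDA with no shortcuts, whose steps are those of $G$.*

*Proof.* We first show that $x$ and $\varphi$ determine $y$. A face chain cannot cross an up-step immediately after a down-step, since both steps would enter the same cell. So it crosses $k$ up-steps backwards and then follows a descent $\beta$.

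Here $k$ is the number of zeros in $\varphi$. By hypothesis, $x$ and $k$ determine these up-steps, and hence their operator $\psi$ and the start of $\beta$. Then $\varphi=\psi\langle\beta\rangle$ determines $\langle\beta\rangle$, and (D) determines $y$.

Empty chains and concatenation give the two axioms. Labels are correct because $\lambda$ sends face chains to face chains of $W$. There are no shortcuts by definition. No new steps appear, because a chain with an elementary operator has length one. ∎

### Path shapes, open maps and cofibrancy

A *spine* is a path in $W$, and the spine of a path $\pi$ is $\lambda\pi$. Let
$$\sigma=\bigl(w_0\xrightarrow{j_1,a_1}\cdots\xrightarrow{j_n,a_n}w_n\bigr)$$
be a spine. The *path shape* $B\sigma$ has cells $0,\dots,n$, labelled $w_0,\dots,w_n$, and is generated by the steps $k-1\xrightarrow{j_k,a_k}k$. Lemma 2 applies because this graph is a line and the operator of a descent determines its length.

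By (M), a morphism $B\sigma\to X$ is the same thing as a path in $X$ with spine $\sigma$. In particular, the morphisms between path shapes are the prefix inclusions.

A morphism $f\colon Y\to Z$ is *open* if it has the right lifting property with respect to these inclusions. It is a *covering* if the lifts are moreover unique. Lifting one step at a time gives an equivalent description:

> $f$ is open if, for every path $\pi$ in $Y$, every step leaving the end of $f\pi$ is the image of a step leaving the end of $\pi$. It is a covering if that step is always unique.

Thus every path in the target of a covering lifts to exactly one path in its source.

Finally, $X$ is *cofibrant* if, for every open $f\colon Y\to Z$ and every morphism $g\colon X\to Z$, there is a morphism $h\colon X\to Y$ with $fh=g$.

## 3. The unfolding

The cells of $UX$ are the classes $[\pi]$ of paths in $X$. The cell $[\pi]$ has the label of $\operatorname{end}\pi$, and the class of the empty path is initial. For each step $e$ leaving $\operatorname{end}\pi$ there is a step $[\pi]\to[\pi e]$ of the same type as $e$. This is well defined because $\pi\sim\pi'$ implies $\pi e\sim\pi'e$. Faces are generated as in Lemma 2. We put $u_X[\pi]=\operatorname{end}\pi$.

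**Lemma 3.** *$UX$ is a pHDA with the unique path property, and $u_X$ is a covering. The lift of a path $\pi$ ends at $[\pi]$.*

*Proof.* We check the hypotheses of Lemma 2. A descent from $[\pi]$ lies over a descent $\beta$ of $X$ and ends at $[\pi\beta]$. This class depends only on $[\pi]$ and $\langle\beta\rangle$, so (D) holds. If $e$ is an up-step and $[\pi e]=[\pi'e']$, Lemma 1 shows that the final descent of $\pi'e'$ is empty, that $e'=e$ and that $[\pi']=[\pi]$. So each up-step is the only step entering its target.

Hence $UX$ is a pHDA with no shortcuts and with exactly the listed steps. By (M), $u_X$ is a morphism. By the definition of the steps, it is a covering and the lift of $\pi$ ends at $[\pi]$.

The paths ending at $[\pi]$ are therefore exactly the lifts of the members of $[\pi]$. It remains to see that a move $\alpha\beta\gamma\sim\alpha\beta'\gamma$ lifts to a move. The two lifts agree along $\alpha$. They then follow descents with the same operator to the cell $[\alpha\beta]=[\alpha\beta']$. From there both follow the unique lift of $\gamma$. ∎

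## 4. The spanning-tree lemma

Let $P$ be a prefix-closed set of paths in $X$. Ordered by prefix, it indexes a diagram of path shapes $\pi\mapsto B(\lambda\pi)$.

A cocone on this diagram with vertex $K$ is simply a function $F$ from $P$ to the paths of $K$ that preserves spines and the prefix order. The paths of $P$ themselves form a cocone with vertex $X$.

**Lemma 4.** *Let $X$ have the unique path property. There is a prefix-closed set $P$ of paths, reaching every cell, of which $X$ is the colimit. That is, for every cocone $F$ on $P$ with vertex $K$, there is a unique morphism $h\colon X\to K$ with $h\pi=F\pi$ for all $\pi\in P$.*

*Proof.* For each non-initial cell, choose the last step of a shortest path to it. The chosen steps form a spanning tree $T$: each cell $x$ is the end of exactly one path $p_x$ in $T$. Put
$$P=\{\text{paths all of whose steps, except possibly the last, lie in }T\}.$$
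This set is prefix-closed, and every cell and every step of $X$ lies on one of its members.

Given $F$, we are forced to define $hx=\operatorname{end}F(p_x)$. We claim that
$$\operatorname{end}F\pi=h(\operatorname{end}\pi)\qquad\text{for all }\pi\in P.\tag{$\dagger$}$$

This is clear for the empty path. Let $\pi\in P$ be nonempty, with end $y$. Since $\pi\sim p_y$, Lemma 1 gives standard forms
$$\pi=\alpha e\beta,\qquad p_y=\alpha'e\beta',\qquad \langle\beta\rangle=\langle\beta'\rangle .$$
Both $\alpha$ and $\alpha'$ lie in $T$ and end at the source of $e$, so $\alpha=\alpha'$. As $F$ preserves prefixes and spines, $F\pi$ and $F(p_y)$ extend $F(\alpha e)$ by descents with the same operator. By (D) in $K$, they have the same end. This proves $(\dagger)$.

Applying $(\dagger)$ to every prefix of $\pi$ shows that $h$ sends the successive cells of $\pi$ to those of $F\pi$. These two paths have the same spine, and $P$ covers all cells and steps. So $h$ preserves labels, the initial cell and typed steps. By (M) it is a morphism, and $h\pi=F\pi$. ∎

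## 5. Proof of the theorem

We add a sixth condition:

6. *$u_X$ has a section, that is, a morphism $s\colon X\to UX$ with $u_Xs=\mathrm{id}_X$.*

We show that (2) implies both (1) and (3), that each of these implies (6), and that (6) ⇒ (5) ⇒ (4) ⇒ (2).

**(2) ⇒ (1).** This is Lemma 4.

**(2) ⇒ (3).** Let $f\colon Y\to Z$ be open, let $g\colon X\to Z$ be a morphism, and take $P$ from Lemma 4. By induction on length, choose for each $\pi\in P$ a path $F\pi$ in $Y$ with $fF\pi=g\pi$: start with the empty path, and obtain $F(\pi e)$ by extending $F\pi$ with any lift of $ge$. Then $F$ preserves prefixes and spines. Lemma 4 gives a morphism $h\colon X\to Y$ with $fh\pi=fF\pi=g\pi$ for all $\pi\in P$. Since $P$ reaches every cell, $fh=g$.

**(1) ⇒ (6).** Let $(c_v\colon Dv\to X)_v$ be a colimit cocone of a diagram $D$ of path shapes. Each $c_v$ is a path, so it has a unique lift $\tilde c_v\colon Dv\to UX$. For an arrow $m\colon v\to w$, both $\tilde c_w\circ Dm$ and $\tilde c_v$ lift $c_v$, so they are equal. The lifts therefore form a cocone and induce a morphism $s\colon X\to UX$. Since $u_Xsc_v=c_v$ for all $v$, we have $u_Xs=\mathrm{id}_X$.

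**(3) ⇒ (6).** Lift $\mathrm{id}_X$ through the open map $u_X$.

**(6) ⇒ (5).** For any path $\pi$ in $X$, the path $s\pi$ is a lift of $\pi$, so it ends at $[\pi]$. Thus $su_X[\pi]=s(\operatorname{end}\pi)=[\pi]$, and $s$ is inverse to $u_X$.

**(5) ⇒ (4)** is immediate, and **(4) ⇒ (2)** is Lemma 3. ∎

## 6. Complements

The proof of the theorem is complete. We now recover the other results on trees in [1], namely the uniqueness clause of Proposition 8, Corollaries 1 and 2, and Proposition 3.

**Corollary.** *Let $Y$ be a tree, $f\colon Y\to X$ a morphism and $g\colon Z\to X$ a covering. There is a unique morphism $h\colon Y\to Z$ with $gh=f$. If $f$ is a covering, so is $h$. Consequently, trees form a coreflective subcategory with coreflector $U$, and $u_X$ is, up to unique isomorphism over $X$, the only covering of $X$ by a tree.*

*Proof.* The morphism $h$ exists because $Y$ is cofibrant. It is unique because every cell of $Y$ lies on a path and paths lift uniquely through $g$.

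Suppose $f$ is a covering. Let $\pi$ be a path in $Y$ and $e$ a step leaving the end of $h\pi$. Since $g$ is a covering, a step $e'$ leaving the end of $\pi$ satisfies $he'=e$ if and only if $fe'=ge$. Exactly one $e'$ satisfies the latter, so $h$ is a covering.

Taking $g=u_X$ gives the universal property of the coreflection. Applying the first assertion in both directions to two coverings by trees gives the last claim. ∎

**Existence of colimits.** The theorem did not require every small diagram of path shapes to have a colimit, but this is easy to see directly.

Let $S$ be the disjoint union of the objects of the diagram and one extra element $o$. Every cocone $\kappa$ defines a function from $S$ to its vertex, sending $o$ to the initial cell. Identify $s$ and $t$ if $\kappa s=\kappa t$ for all $\kappa$. On the quotient, put $\bar s\cdot\varphi=\bar t$ if $(\kappa s)\cdot\varphi=\kappa t$ for all $\kappa$.

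These faces are single-valued, and they inherit the axioms from the vertices of the cocones. Take $\bar o$ as the initial cell, and take labels from the cocone with vertex $W$. By construction, the quotient is the vertex of a cocone through which every cocone factors uniquely.

**Why Lemma 4 does not use all paths.** Let $X$ be generated by two up-steps leading to a square, the two descents from that square to its final vertex, and one further up-step to an edge $c$. Then $X$ has the unique path property, and there are two homotopic paths to $c$.

Form $K$ by adding a second edge $c'$ with the same label and source as $c$. Send one of the two paths to the corresponding path ending at $c'$, and every other path to itself. This is a cocone on the set of all paths of $X$, and no morphism $X\to K$ induces it. The spanning tree avoids the problem by continuing only one path from each cell.
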